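\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{Thmuncount}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
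\newcommand{\orb}{\operatorname{Orb}}
\newcommand{\aorb}{\overline{\operatorname{Orb}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Large orbit closures of linear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of a complex Banach space is called large if it contains a non-zero vector of every dense subspace. We classify the large orbit closures of all bounded operators: apart from the orbit itself, such a closure is the sum of a closed invariant subspace of finite codimension and a finite union of tori. When the adjoint has no eigenvalue, it follows that either an orbit is dense or its closure meets some dense subspace at most at $0$. We prove the same dichotomy for projective orbits and for $C_0$-semigroups. The classification contains the theorems of Bourdon--Feldman and Le\'on--M\"uller and their extensions by Charpentier, Ernst and Menet. It also shows that an orbit whose closure contains a sphere is dense.
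\end{abstract}

\maketitle

\section{Introduction and statements of the main results}

\subsection{Introduction}

Throughout, $X$ is an infinite-dimensional complex Banach space and $L(X)$ is the algebra of bounded operators on $X$. For $T\in L(X)$, $x\in X$ and $\Gamma\subset\C$ we put $\orb(\Gamma x,T)=\{\gamma T^nx:\gamma\in\Gamma,\ n\geq0\}$, and we write $\aorb(\Gamma x,T)$ for its closure. The vector $x$ is \emph{hypercyclic} if $\orb(x,T)$ is dense, \emph{supercyclic} if $\orb(\C x,T)$ is dense, and \emph{cyclic} if the subspace $\C[T]x$ is dense. The \emph{limit set} $\omega(x,T)$ consists of the limits of the sequences $(T^{n_k}x)$ with $n_k\to\infty$, so that
$$\aorb(x,T)=\orb(x,T)\cup\omega(x,T).$$
Subspaces are not assumed to be closed, $\T$ is the unit circle, and $\sigma_p(T^*)$ is the point spectrum of the adjoint. General references are \cite{BM,GP}.

Orbit closures of operators cannot be classified in general, since a single Hilbert space operator contains a copy of every continuous self-map of a compact metric space \cite{FeldmanLC}. Those that occupy a substantial part of the space are much more constrained. The basic result is proved in \cite{BF}.

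\begin{Thmuncount}[\textbf{Bourdon--Feldman Theorem}]
If $\aorb(x,T)$ has non-empty interior, then $x$ is hypercyclic.
\end{Thmuncount}

Le\'on-Saavedra and M\"uller \cite{LM} found a rigidity of another kind: the density of $\orb(\T x,T)$ forces that of $\orb(x,T)$. Their theorem was extended to compact groups and cocompact subsemigroups in \cite{Shkarin,Matheron}. Charpentier, Ernst and Menet \cite{CEM} then determined all the sets of scalars that can replace $\T$. The positive half of their results reads as follows.

\begin{Thmuncount}[\textbf{Charpentier--Ernst--Menet Theorem}]
Let $\Gamma\subset\C$ be non-empty, bounded and bounded away from $0$. If $\orb(\Gamma x,T)$ is dense, then $x$ is hypercyclic. If $\overline{\Gamma\T}$ has empty interior, it is enough that $\orb(\Gamma x,T)$ be somewhere dense.
\end{Thmuncount}

Later work treats unions of several such orbits \cite{CE} and weighted orbits on $F$-spaces \cite{LRY}. In the statements above, the orbit closure fills an open set once it is thickened by at most two real parameters, and the thickening is always by scalars. One would like to understand the orbit closure itself. It can be a closed hyperplane or, as observed in \cite{CEM}, a cylinder $\T\times Y\subset\C\oplus Y$. Can it contain a sphere, or some other curved submanifold of finite codimension, without being the whole space?

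\begin{question}\label{q1}
What are the orbit closures of finite codimension?
\end{question}

A theorem of Herrero \cite{Herrero} and Bourdon \cite{Bourdon} suggests how to make this precise.

\begin{Thmuncount}[\textbf{Herrero--Bourdon Theorem}]
If $T$ is hypercyclic, then $\sigma_p(T^*)=\emptyset$ and there is a dense $T$-invariant subspace all of whose non-zero vectors are hypercyclic.
\end{Thmuncount}

So, for an operator \emph{already known to be hypercyclic}, the closure of a non-dense orbit meets some dense subspace at most at $0$.

\begin{question}\label{q2}
Does this remain true for every operator whose adjoint has no eigenvalue?
\end{question}

Finally, the Bourdon--Feldman Theorem has a continuous-time version, due to Costakis and Peris \cite{CP}.

\begin{question}\label{q3}
What is the answer to Question \ref{q2} for $C_0$-semigroups?
\end{question}

\subsection{Statements of the main results}

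\begin{definition}
A set $F\subset X$ is \textbf{large} if it contains a non-zero vector of every dense subspace of $X$. Otherwise it is \textbf{small}.
\end{definition}

A set $F$ is large as soon as $\C F$ has non-empty interior. Submanifolds of finite codimension are large, and so are closed sets that disconnect $X$. A large closed set may nevertheless be totally disconnected (see Section \ref{sec-large}). Our main result answers Question \ref{q1}, with no assumption on the operator.

\begin{theoA}
Let $T\in L(X)$ and $x\in X$. The following are equivalent.
\begin{enumerate}
\item $\aorb(x,T)$ is large.
\item There exist a closed $T$-invariant subspace $M$ of finite codimension, an integer $d\geq0$, distinct numbers $a_1,\dots,a_d\in\T$, and vectors $v_1,\dots,v_d$, linearly independent modulo $M$ and satisfying $Tv_j-a_jv_j\in M$, such that
$$\omega(x,T)=M+\Big\{\sum_{j=1}^d z_jv_j:\ (z_1,\dots,z_d)\in G\Big\},$$
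where $G$ is the closed subgroup of $\T^d$ generated by $(a_1,\dots,a_d)$.
\end{enumerate}
\end{theoA}

For $d=0$ the formula reads $\omega(x,T)=M$. Two consequences, again for arbitrary operators, are proved in Section \ref{sec-end}.

\begin{corollary}\label{cor-sphere}
If $\aorb(x,T)$ contains a sphere of positive radius, then $x$ is hypercyclic.
\end{corollary}

\begin{corollary}\label{cor-gamma}
Let $\Gamma\subset\C$ be non-empty, bounded and bounded away from $0$. Then $\orb(\Gamma x,T)$ is somewhere dense if and only if one of the following holds:
\begin{enumerate}
\item $x$ is hypercyclic;
\item there are $a\in\T$ and $\delta\in X^*$ with $T^*\delta=a\delta$ and $\delta(x)=1$, such that $\aorb(x,T)=\delta^{-1}(G_a)$ and $\overline\Gamma G_a$ has non-empty interior. Here $G_a$ is the closed subgroup of $\T$ generated by $a$.
\end{enumerate}
\end{corollary}

In case (2) the set $\orb(\Gamma x,T)$ is not dense, and $\overline{\Gamma\T}$ has non-empty interior. So Corollary \ref{cor-gamma} contains the Bourdon--Feldman, Le\'on--M\"uller and Charpentier--Ernst--Menet theorems for the spaces considered here, none of which is used in the proof. It also shows that the cylinders of \cite{CEM} are the only obstruction.

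Questions \ref{q2} and \ref{q3} have positive answers.

\begin{theoB}
Let $T\in L(X)$ satisfy $\sigma_p(T^*)=\emptyset$, and let $x\in X$.
\begin{enumerate}
\item Let $\Gamma$ be non-empty, bounded and bounded away from $0$. Then $x$ is hypercyclic if and only if $\aorb(\Gamma x,T)$ is large.
\item $x$ is supercyclic if and only if $\aorb(\C x,T)$ is large.
\end{enumerate}
If $x$ is cyclic, it is enough in both cases that the closure contain a non-zero vector of every dense $T$-invariant subspace.
\end{theoB}

\begin{theoC}
Let $(T_s)_{s\geq0}$ be a $C_0$-semigroup on $X$ whose generator $A$ satisfies $\sigma_p(A^*)=\emptyset$. Then $\{T_sx:s\geq0\}$ is dense if and only if its closure is large.
\end{theoC}

\begin{remark}
(1) Theorem A can be applied inside the closed span of the orbit. Thus every linearly independent orbit, of any operator, either has a limit set of the form described there or has a small closure in the space it spans.\\
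(2) The examples of Section \ref{sec-large} show that all the groups $G$ occur, that finite codimension is essential, and that thickening by scalars cannot be replaced by thickening by translations.\\
(3) The proofs use complex scalars and the entire functional calculus. We do not know whether the results hold in real spaces or in Fr\'echet spaces.
\end{remark}

The proof of Theorem A has two main steps. We first identify two functions of $T$ when the closure of the graphs of the powers of $T$ does not distinguish them. This closed relation underlies the extended limit sets of Costakis and Manoussos \cite{CM}. Largeness makes the quotient a locally compact abelian group. Its characters lift to real-valued homomorphisms, by the kind of homotopy argument used in \cite{CMP,Shkarin,CEM}. For a compact group this would essentially finish the proof. Here a second step is needed, in which we show by potential theory that these homomorphisms only depend on the values of a function at the eigenvalues of an adjoint.

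Section \ref{sec-large} contains elementary facts on large sets and the examples. Sections \ref{sec-group} and \ref{sec-rigid} carry out the two steps, and Section \ref{sec-end} completes the proof of Theorem A. Theorems B and C are proved in Sections \ref{sec-B} and \ref{sec-C}.

\section{Theorem A - Large sets and examples}\label{sec-large}

\begin{proposition}\label{prop-large}
A set $F\subset X$ is large in each of the following cases.
\begin{enumerate}
\item $\C F$ has non-empty interior.
\item $F\supset\Psi^{-1}(0)$, where $\Psi:U\to\R^m$ is continuous on an open set $U$, and $\Psi\circ\gamma=\mathrm{id}$ for some continuous map $\gamma$ from the closed unit ball of $\R^m$ into $U$.
\item $F$ is closed and $X\setminus F$ is disconnected.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ be a dense subspace. Case (1) is clear, and (3) holds because $E\setminus\{0\}$ is dense and connected. In case (2), a partition of unity gives uniform approximations of $\gamma$ with values in a finite-dimensional subspace of $E$. Adding a short vector of $E$ lying outside that subspace, we get a continuous map $\gamma'$ into $U\cap E\setminus\{0\}$ with $|\Psi(\gamma'(t))-t|\leq1$. By Brouwer's theorem, $t\mapsto t-\Psi(\gamma'(t))$ has a fixed point $t$, and $\gamma'(t)\in F$.
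\end{proof}

Case (2) covers spheres, locally flat topological submanifolds of finite codimension, and non-empty relatively open subsets of closed affine subspaces of finite codimension. In particular, (2) implies (1) in Theorem A, and a dense subspace meets a closed affine subspace of finite codimension in a dense subset.

\begin{lemma}\label{lem-small}
\begin{enumerate}
\item If a large set $F$ lies in a closed separable subspace $X_1$, then $X_1$ has finite codimension and $F$ is large in $X_1$.
\item Let $X$ be separable, $F$ closed and $C$ $\sigma$-compact. If $F\cup C$ is large, then so is $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $N$ be an algebraic complement of $X_1$. If $E$ is a dense subspace of $X_1$, then $E+N$ is dense in $X$ and $(E+N)\cap X_1=E$. So $F$ is large in $X_1$. Suppose that $\dim N=\infty$. Take a Hamel basis of $N$ containing a sequence $w_j\to0$ of distinct vectors, and a sequence $(x_j)$ in $X_1$ having every point of $X_1$ as a cluster point. Replacing each $w_j$ by $w_j+x_j$ gives a dense algebraic complement of $X_1$, which contradicts the largeness of $F$.

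(2) The span of a compact set is $\sigma$-compact, hence meager. So we can choose inductively a dense sequence which is linearly independent modulo this span. Thus compact sets are small, and it remains to see that a countable union of small closed sets $F_i$ is small. The set of all $(y_j)\in X^{\N}$ such that $\sum_{j\leq k}c_jy_j\in F_i$ for some $c\in\C^k$ with $1/m\leq|c|\leq m$ is closed. It is nowhere dense, because the linearly independent $k$-tuples taken from a dense subspace are dense in $X^k$. By Baire's theorem, some dense sequence lies in none of these sets. Its span contains no non-zero vector of $\bigcup_iF_i$.
\end{proof}

We write $\cO$ for the algebra of entire functions of the variable $z$, and call \emph{monomials} the functions $cz^n$. Let $S$ be an operator on a Banach space $Y$. A non-zero $f\in\cO$ is the product of a polynomial and of an entire function with no zero on the spectrum of $S$. Consequently:
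\begin{itemize}
\item $f(S)$ has dense range if and only if $f$ has no zero in $\sigma_p(S^*)$;
\item $f(S)e\neq0$ whenever $e$ is cyclic and $\dim Y=\infty$.
\end{itemize}

\begin{lemma}\label{lem-baire}
Let $S\in L(Y)$ be cyclic, with $\sigma_p(S^*)$ finite. Let $F\subset Y$ be a closed set which contains a non-zero vector of $\C[S]y$ for every cyclic vector $y$. Then there are a non-empty open set $U\subset Y$ and a compact set $K_0$ of non-zero polynomials of bounded degree such that
$$\text{for every }y\in U\text{ there is }q\in K_0\text{ with }q(S)y\in F.$$
\end{lemma}

\begin{proof}
The cyclic vectors form a $G_\delta$ set. It is dense, since it contains $q(S)e$ whenever $e$ is cyclic and $q\neq0$ has no zero in $\sigma_p(S^*)$. Write $\C[z]\setminus\{0\}$ as a countable union of compact sets $K_m$ of bounded degree. The sets $\{y: q(S)y\in F\text{ for some }q\in K_m\}$ are closed and cover the cyclic vectors, so one of them has non-empty interior.
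\end{proof}

\begin{example}
Let $B$ be the backward shift on $\ell^2$ and let $y$ be hypercyclic for $2B$.

(1) Let $D$ be the diagonal matrix with entries $a_1,\dots,a_d\in\T$. By Shkarin's theorem \cite{Shkarin}, the orbit of $((1,\dots,1),y)$ under $D\oplus2B$ is dense in $G\times\ell^2$. So all the groups $G$ of Theorem A occur.

(2) The adjoint of $2B\oplus2B$ has no eigenvalue, and the orbit closure of $(y,0)$ is a closed subspace of infinite dimension and infinite codimension.

(3) Realize $2B$ as the unweighted backward shift $T$ on the space $X$ of sequences with $\sum_{n\geq0}4^{-n}|u_n|^2<\infty$, and let
$$Z=\{u\in X:\ |u_n-1|\geq1/4\text{ for all }n\}.$$
Take a dense sequence of finitely supported elements of $Z$ and write them one after the other, separated by sufficiently long blocks of zeros. This gives a vector $x$ with $\aorb(x,T)=Z\neq X$. Put $v=((3/2)^n)_{n\geq 0}\in X$. Given $u\in X$, the real numbers $s$ with $|u_n-sv_n-1|<1/4$ form an interval of length at most $\frac12(2/3)^n$. These lengths sum to at most $3/2$, so $Z+[0,2]v=X$. Thus a non-dense orbit closure can fill the space after thickening by a segment of translations. By Theorem B it is small all the same.

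(4) Let $g$ be a continuous map from a Cantor set $C\subset[1,2]$ onto the closed unit ball of $\ell^2$, endowed with its weak topology. The set $F=\{cg(c):c\in C,\ \|g(c)\|=1\}$ is norm closed. It meets every line through $0$, so it is large. It is totally disconnected, because the norm maps it injectively into $C$.
\end{example}

\section{Theorem A - A locally compact group}\label{sec-group}

This section is written in a generality that also covers Theorems B and C. Let $Y$ be a Banach space and let $\cA\subset L(Y)$ be a commutative algebra containing $I$. Fix a vector $e$ which is cyclic for $\cA$, meaning that $\cA e$ is dense. We give $\cA$ the topology of the norm $\|f\|_e=\|fe\|$, and we call a subset of $\cA$ \emph{bounded} if it is bounded in operator norm. Since $\|fg\|_e\leq\|f\|\,\|g\|_e$,
\begin{equation}\label{eq-prod}
f_j\to f,\quad g_j\to g,\quad (f_j)\text{ bounded}\quad\Longrightarrow\quad f_jg_j\to fg.
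\end{equation}
Let $\cP$ be the set of elements of $\cA$ with dense range. We assume that $\cP$ is dense in $\cA$. Then $f\cP$ is dense for every $f\in\cP$.

Let $\Sigma\subset\cP$ be a multiplicative semigroup containing $I$, and let $\cR$ be the closure in $Y\times Y$ of $\{(y,sy):y\in Y,\ s\in\Sigma\}$. This set is stable under $f\times f$ for every $f\in\cA$. We assume that $\cR$ is symmetric, which will be checked with the next lemma.

\begin{lemma}\label{lem-sym}
Let $\Sigma=\{\gamma S^n:\gamma\in\Gamma,\ n\geq0\}$, where $\Gamma$ is a subgroup of $\C^*$. Suppose that $\gamma_kS^{n_k}u\to v$, where $u\in Y$, $\gamma_k\in\Gamma$, $n_k\to\infty$ and $v$ is cyclic for $\cA$. Then $\cR$ is symmetric.
\end{lemma}

\begin{proof}
Let $s\in\Sigma$. For fixed $k$ and large $l$, the pair $(s\gamma_kS^{n_k}u,\gamma_lS^{n_l}u)$ is in $\cR$. Hence $(sv,v)\in\cR$. As $v$ is cyclic, $(sy,y)\in\cR$ for every $y\in Y$.
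\end{proof}

For $f,g\in\cP$ we write $f\sim g$ if $(fe,ge)\in\cR$. Equivalently, there are $f_j\in\cP$ and $s_j\in\Sigma$ with $f_j\to f$ and $s_jf_j\to g$. It is also equivalent to ask that $(fy,gy)\in\cR$ for all $y\in Y$, so the relation does not depend on the choice of $e$.

\begin{lemma}\label{lem-cong}
The relation $\sim$ is a closed equivalence relation on $\cP$. It is compatible with products, and $fh\sim gh$ implies $f\sim g$. Moreover $s\sim I$ for $s\in\Sigma$.
\end{lemma}

\begin{proof}
Closedness, reflexivity, symmetry and the last assertion are clear. If $fh\sim gh$, then $(fy,gy)\in\cR$ for all $y$ in the range of $h$, which is dense. So $f\sim g$.

Let $f\sim g$ and $f'\sim g'$, with corresponding sequences $(f_j,s_j)$ and $(f'_l,s'_l)$. The pairs $(f_jf'_le,\ s_js'_lf_jf'_le)$ belong to $\cR$. Letting first $l$ and then $j$ tend to infinity, we get $ff'\sim gg'$. Finally, if $f\sim g$ and $g\sim h$, then $fg\sim gh$, hence $f\sim h$.
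\end{proof}

Let $\pi:\cP\to Q=\cP/\!\sim$ be the quotient map. Largeness will be used through the following condition.

\medskip
\noindent\textbf{(H)} \emph{There are $k_0\in\cP$, an open neighborhood $W$ of $I$ in $\cA$, and a compact bounded set $K\subset\cP$, such that every $f\in W\cap\cP$ satisfies $fk\sim k_0$ for some $k\in K$.}

\begin{proposition}\label{prop-lca}
Assume \emph{(H)}. Then $Q$ is an abelian group. It carries a locally compact Hausdorff group topology for which $\pi$ is continuous and $\pi(K)\pi(K)^{-1}$ is a neighborhood of the identity.
\end{proposition}

\begin{proof}
Given $f\in\cP$, choose $g\in\cP$ with $fgk_0\in W$. Then $fgk_0k\sim k_0$ for some $k\in K$, so $fgk\sim I$. Thus $Q$ is a group. Multiplying $K$ by a representative of $\pi(k_0)^{-1}$, we may assume that $k_0=I$.

Call a sequence in $Q$ \emph{null} if each of its subsequences has a further subsequence of the form $(\pi(h_j))$, where $(h_j)$ is a bounded sequence in $\cP$ converging to some $h\in\cP$ with $h\sim I$. By \eqref{eq-prod}, the product of two null sequences is null.

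We claim that if $f_j\to f$ in $\cP$ and $f\sim I$, then $(\pi(f_j)^{-1})$ is null. Choose $g\in\cP$ with $fg\in W$. For large $j$ we have $f_jg\in W$, so $f_jgk_j\sim I$ with $k_j\in K$. Any subsequence has a further one along which $k_j\to k\in K$. Then $fgk\sim I$ by \eqref{eq-prod} and closedness, so $gk\sim I$. Since $\pi(f_j)^{-1}=\pi(gk_j)$, the claim is proved. It follows that the inverse of a null sequence is null, and then that $(\pi(f_j))$ is null as well.

Consider the decreasing sequence of symmetric sets
$$O_n=\big\{\pi(f)\pi(g)^{-1}:\ f,g\in\cP,\ \|f-I\|_e<1/n,\ \|g-I\|_e<1/n\big\}.$$
By the above, $(\xi_j)$ is null whenever $\xi_j\in O_{n_j}$ and $n_j\to\infty$. Conversely, a null sequence eventually lies in each $O_n$. Indeed, if $h_j\to h\sim I$, choose $g\in\cP$ with $\|hg-I\|_e<1/n$. Then $\pi(h_j)=\pi(h_jg)\pi(hg)^{-1}\in O_n$ for large $j$.

Since products of null sequences are null, each $O_n$ contains $O_mO_m$ for some $m$. So the sets $O_n$ form a base at the identity of a group topology, in which the sequences tending to the identity are the null ones. If a constant sequence $\xi=\pi(h_j)$ is null, with $h_j\to h\sim I$, then $\xi=\pi(h)$ by closedness. So the topology is Hausdorff. If $f_j\to f$ in $\cP$ and $fg\sim I$, then $\pi(f_j)\pi(f)^{-1}=\pi(f_jg)$ is null. So $\pi$ is continuous. Finally, by (H), the compact set $\pi(K)\pi(K)^{-1}$ contains $O_n$ for large $n$.
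\end{proof}

\section{Theorem A - Rigidity of characters}\label{sec-rigid}

In this section $S\in L(Y)$ and $e\in Y$ are such that $\|f\|_e=\|f(S)e\|$ is a norm on $\cO$. Convergence in $\cO$ refers to this norm. It is implied by locally uniform convergence. We fix a finite, possibly empty, set $\sigma\subset\T$ such that the evaluations at the points of $\sigma$ are continuous, and we put
$$\cP_\sigma=\{f\in\cO\setminus\{0\}:\ f\text{ has no zero in }\sigma\}.$$

\begin{theorem}\label{thm-rigid}
Suppose that $u_k:=\gamma_kz^{n_k}\to p$, where $n_k\to\infty$, $\gamma_k\in\C^*$, and $p\in\cP_\sigma$ has a zero and is not a monomial. If $\sigma\neq\emptyset$, suppose also that $\gamma_k=1$. Let $\chi:\cP_\sigma\to\R$ be continuous and satisfy $\chi(fg)=\chi(f)+\chi(g)$. Then $\chi(f)=0$ for every $f\in\cP_\sigma$ equal to $1$ on $\sigma$. In particular $\chi=0$ if $\sigma=\emptyset$.
\end{theorem}

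We keep these hypotheses until the end of the section. Observe that $|p|=1$ on $\sigma$. An entire function of constant modulus on a circle $\{|z|=r\}$, $r>0$, is a monomial, by the reflection principle. Since $|p|^2$ is real analytic,
\begin{equation}\label{eq-finite}
|p|\text{ takes each value only finitely often on each circle }\{|z|=r\}.
\end{equation}

On non-zero constants we have $\chi(c)=\alpha\log|c|$ for some $\alpha\in\R$. Define a continuous function on $D=\C\setminus\sigma$ by
$$\varphi(a)=\chi(z-a).$$
If $f=c\prod_i(z-b_i)$ is a polynomial in $\cP_\sigma$, then
\begin{equation}\label{eq-roots}
\chi(f)=\alpha\log|c|+\sum_i\varphi(b_i).
\end{equation}

\begin{lemma}\label{lem-infty}
The function $\varphi$ is harmonic for $|a|>\max(1,\|S\|)$, and $\varphi(a)-\alpha\log|a|\to0$ as $a\to\infty$.
\end{lemma}

\begin{proof}
We have $\varphi(a)-\alpha\log|a|=\chi(1-z/a)$, which tends to $\chi(1)=0$. The map $h\mapsto\chi(\exp h)$ is additive, and continuous on finite-dimensional spaces of polynomials. So it is real-linear on $\C[z]$. Therefore $\chi(\exp h_{N,a})$ is harmonic in $a$, where $h_{N,a}=-\sum_{j=1}^N z^j/(ja^j)$. As $N\to\infty$, $\exp h_{N,a}(S)\to I-S/a$ locally uniformly for $|a|>\|S\|$. Hence $\chi(1-z/a)$ is a locally uniform limit of harmonic functions.
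\end{proof}

Let $\nu=\Delta\varphi$, a distribution on $D$. Its support is bounded, so it acts on all smooth functions on $\C$ that vanish near $\sigma$. We are going to show that $\nu=0$. As $\varphi$ is continuous and isolated singularities of bounded harmonic functions are removable,
\begin{equation}\label{eq-isolated}
\supp\nu\text{ has no isolated point.}
\end{equation}

Let $\cF$ be the set of entire functions $f$ which have at least one zero and satisfy $|f|<1$ on $\sigma$. It contains $0$. If $f\in\cF$ and $|w|>1$, then $f-w\in\cP_\sigma$. For $f\in\cF$ and $\rho\in C_c^\infty(0,\infty)$, put
$$\Phi(f,\rho)=\langle\nu,\rho(\log|f|)\rangle,$$
with the convention $\rho(-\infty)=0$. This number only depends on $|f|$ and $\rho$. The next lemma shows that it is also continuous for the norm $\|\cdot\|_e$, and the proof of Theorem \ref{thm-rigid} rests on the combination of these two facts.

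\begin{lemma}\label{lem-cont}
If $f_k\to f$ in $\cF$ and $\rho_k\to\rho$ in $C_c^\infty(0,\infty)$, then $\Phi(f_k,\rho_k)\to\Phi(f,\rho)$.
\end{lemma}

\begin{proof}
Put $\beta(w)=\rho(\log|w|)$, a test function on $\{|w|>1\}$, and let $dm$ be area measure. By the continuity of $\chi$, it is enough to prove that
\begin{equation}\label{eq-formula}
\Phi(f,\rho)=\int\chi(f-w)\,\Delta\beta(w)\,dm(w)\qquad(f\in\cF).
\end{equation}
If $f=0$, both sides vanish, since $\chi(-w)=\alpha\log|w|$ is harmonic. If $f$ is a non-constant polynomial, then $\beta\circ f$ is a test function on $D$, and $\Delta(\beta\circ f)=|f'|^2(\Delta\beta)\circ f$. Changing variables,
$$\Phi(f,\rho)=\int\varphi\,\Delta(\beta\circ f)\,dm=\int\Big(\sum_{f(b)=w}\varphi(b)\Big)\Delta\beta(w)\,dm(w).$$
This is \eqref{eq-formula}, by \eqref{eq-roots} and because $\int\Delta\beta\,dm=0$. The general case follows by taking Taylor polynomials: their moduli are eventually less than $1$ on a fixed neighborhood of $\sigma$, and $\supp\nu$ is bounded.
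\end{proof}

Call a polynomial $h$ \emph{admissible} if $\re h<0$ on $\sigma$. The next lemma uses the differentiation trick from the proof of the support theorem for the Radon transform \cite{Helgason}.

\begin{lemma}\label{lem-radon}
Let $f$ and $g$ be entire functions, each having a zero, with $|f|,|g|\leq1$ on $\sigma$. Suppose that $\Phi(f\exp h,\rho)=\Phi(g\exp h,\rho)$ for all admissible $h$ and all $\rho\in C_c^\infty(0,\infty)$. Then $|f|=|g|$ on $\supp\nu$.
\end{lemma}

\begin{proof}
Put $F_{h,\rho}=\rho(\log|f|+\re h)-\rho(\log|g|+\re h)$. Since $\supp\nu$ is bounded, the equality $\langle\nu,F_{h,\rho}\rangle=0$ extends to all $\rho\in C^\infty(\R)$ with support in $(0,\infty)$. Every function in this class has a primitive in the class.

Replace $h$ by $h+(s_1-is_2)z$, which is admissible for small real $s_1,s_2$, and differentiate at $s_1=s_2=0$. We get
$$\big\langle\nu,(\re z)^j(\im z)^lF_{h,\rho^{(j+l)}}\big\rangle=0\qquad(j,l\geq0).$$
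Applying this to the successive primitives of $\rho$, we see that all the moments of the compactly supported distribution $F_{h,\rho}\,\nu$ vanish. Hence $F_{h,\rho}\,\nu=0$.

Let $a\in D$ satisfy, say, $|f(a)|>|g(a)|$. By interpolation there is an admissible $h$ with $\log|f(a)|+\re h(a)>0$. We can then choose $\rho$ so that $F_{h,\rho}(a)\neq0$. Thus $a\notin\supp\nu$.
\end{proof}

\begin{proposition}\label{prop-harm}
The function $\varphi$ is harmonic on $D$.
\end{proposition}

\begin{proof}
Put $r_k=|\gamma_k|^{-1/n_k}$. Since $|\gamma_k|\,\|S\|^{n_k}\|e\|\geq\|u_k\|_e\to\|p\|_e>0$, this sequence is bounded, and we may assume that $r_k\to r\geq0$. If $\sigma\neq\emptyset$, then $r_k=r=1$.

Fix $j\geq1$ and put $\theta_k=1+j/n_k$. For every admissible $h$ we have the identity
$$\big|z^ju_k\exp h\big|=\big|r_k^{j/\theta_k}u_k\exp(h/\theta_k)\big|^{\theta_k}.$$
Therefore
$$\Phi\big(z^ju_k\exp h,\ \rho\big)=\Phi\big(r_k^{j/\theta_k}u_k\exp(h/\theta_k),\ \rho(\theta_k\,\cdot)\big).$$
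Now $u_k\to p$, $\theta_k\to1$, and $r_k^{j/\theta_k}\exp(h(S)/\theta_k)\to r^j\exp h(S)$ in operator norm. Lemma \ref{lem-cont} gives
\begin{equation}\label{eq-key}
\Phi(z^jp\exp h,\rho)=\Phi(r^jp\exp h,\rho)\qquad(j\geq1).
\end{equation}
By Lemma \ref{lem-radon} with $j=1$, $\supp\nu\subset\{p=0\}\cup\{|z|=r\}$. In view of \eqref{eq-isolated},
$$\supp\nu\subset\{|z|=r\}.$$

On this circle $|u_k|$ is the constant $c_k=|\gamma_k|r^{n_k}$. We may assume that $c_k\to c\in[0,\infty]$. If $\sigma\neq\emptyset$, then $c_k=c=1$.

Suppose that $c=\infty$. For fixed $h$ and $\rho$, the function $\rho(\log|u_k\exp h|)$ vanishes near the circle when $k$ is large. Hence $\Phi(p\exp h,\rho)=0=\Phi(0,\rho)$, and $p=0$ on $\supp\nu$ by Lemma \ref{lem-radon}.

Suppose that $c<\infty$. Apply \eqref{eq-key} with $j=n_k$ and with the admissible polynomial $h+\log|\gamma_k|$. This gives
$$\Phi(u_kp\exp h,\rho)=\Phi(c_kp\exp h,\rho).$$
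In the limit, $\Phi(p^2\exp h,\rho)=\Phi(cp\exp h,\rho)$. So $|p|^2=c|p|$ on $\supp\nu$.

In both cases $\supp\nu$ is finite by \eqref{eq-finite}, hence empty by \eqref{eq-isolated}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rigid}]
Suppose first that $\sigma=\emptyset$. Then $\varphi$ is harmonic on $\C$. By Lemma \ref{lem-infty} and the mean value property, $\varphi(0)=\alpha\log t+o(1)$ as $t\to\infty$. So $\alpha=0$, and $\varphi=0$ by the maximum principle. Thus $\chi$ vanishes on the non-zero polynomials, hence everywhere.

Suppose now that $\sigma\neq\emptyset$. We have to control the singularities of $\varphi$, which might be essential. The function $\kappa=2\,\partial\varphi/\partial a$ is holomorphic on $D$, and $\kappa(a)=\alpha/a+O(|a|^{-2})$ at infinity. For $F$ holomorphic near $\sigma$, put
$$L(F)=\sum_{a\in\sigma}\operatorname{Res}(\kappa F,a).$$
We claim that, if the segment $[f,f+v]$ lies in $\cP_\sigma$, then
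\begin{equation}\label{eq-diff}
\chi(f+v)-\chi(f)=\re\int_0^1L\Big(\frac v{f+sv}\Big)\,ds.
\end{equation}
By approximation we may work in the space of polynomials of degree at most $N$, for some $N\geq 1$. Let $g\in\cP_\sigma$ have $N$ simple roots $b_i$, and denote by $g_N,v_N$ the coefficients of $z^N$ in $g,v$. By \eqref{eq-roots}, the derivative of $\chi$ at $g$ in the direction $v$ is
$$\re\Big(\alpha\frac{v_N}{g_N}-\sum_i\kappa(b_i)\frac{v(b_i)}{g'(b_i)}\Big).$$
This equals $\re L(v/g)$, by the residue theorem applied to $\kappa v/g$ on a large disc. The polynomials that do not have $N$ simple roots lie in a complex hypersurface, so the segments avoiding them are dense. The claim follows by continuity.

If $|v|<|f|$ on $\sigma$ and $|\zeta|\leq1$, then \eqref{eq-diff} yields
$$\chi(f+\zeta v)=\chi(f)+\re\sum_{m\geq1}\frac{(-1)^{m-1}}m\,\zeta^mL\big((v/f)^m\big).$$
Taking the first Fourier coefficient,
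\begin{equation}\label{eq-cauchy}
L(v/f)=\frac1\pi\int_0^{2\pi}\chi(f+e^{i\theta}v)\,e^{-i\theta}\,d\theta.
\end{equation}
Fix a polynomial $q$. Apply \eqref{eq-cauchy} to $f=p+s(u_k-p)$ and $v=q(u_k-p)$, where $0\leq s\leq1$ and $k$ is large. Since $\chi$ is continuous at $p$, the right-hand side tends to $0$ as $k\to\infty$, uniformly in $s$. Integrating in $s$, we obtain
$$L\big(q\log(u_k/p)\big)\longrightarrow0,$$
where $\log$ is the principal branch. Let $\ell$ be the germ equal to $\log(z/a)$ near each $a\in\sigma$. Near $a$,
$$\log(u_k/p)=n_k\ell-\log\big(p/p(a)\big)+\log\big(a^{n_k}/p(a)\big),$$
and the last term tends to $0$. So $n_kL(q\ell)$ is bounded, which forces $L(q\ell)=0$.

The germ $\ell$ has a simple zero at each point of $\sigma$. By Runge's theorem on a union of small discs, it follows that $L(F)=0$ for every $F$ vanishing on $\sigma$. If $f=1$ on $\sigma$, formula \eqref{eq-diff} for the segment $[1,f]$ now gives $\chi(f)=0$.
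\end{proof}

\section{Theorem A - End of the proof}\label{sec-end}

We first combine the two previous sections. Let $Y$ be infinite-dimensional and let $S\in L(Y)$ have a cyclic vector $e$. Assume that $\sigma=\sigma_p(S^*)$ is a finite subset of $\T$. For $a\in\sigma$, let $\delta_a$ be the eigenvector of $S^*$ normalized by $\delta_a(e)=1$. Then $\delta_a(f(S)e)=f(a)$, so the evaluations at $\sigma$ are continuous.

We use Section \ref{sec-group} with $\cA=\{f(S):f\in\cO\}$, identified with $\cO$. Then $\cP=\cP_\sigma$, which is dense. We take $\Sigma=\{\gamma z^n:\gamma\in\Gamma,\ n\geq0\}$, where either $\Gamma=\{1\}$, or $\Gamma=\C^*$ and $\sigma=\emptyset$.

\begin{proposition}\label{prop-key}
Suppose that $\gamma_kz^{n_k}\to p$, where $\gamma_k\in\Gamma$, $n_k\to\infty$, and $p\in\cP_\sigma$ is a polynomial which is not a monomial. Then $\cR$ is symmetric. If moreover \emph{(H)} holds, then $f\sim1$ for every $f\in\cP_\sigma$ equal to $1$ on $\sigma$.
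\end{proposition}

\begin{proof}
Symmetry follows from Lemma \ref{lem-sym}, as $p(S)e$ is cyclic. By Proposition \ref{prop-lca}, $Q$ is a locally compact abelian group, so its continuous characters separate points \cite[(22.17)]{HR}. It is therefore enough to show that $\psi(f)=1$ for every continuous multiplicative map $\psi:\cP_\sigma\to\T$ and every $f\in\cP_\sigma$ equal to $1$ on $\sigma$.

The set $\cP_\sigma$ is connected and open in the infinite-dimensional normed space $\cO$. If $\sigma=\emptyset$, it is simply connected. Otherwise, restriction to $\sigma$ exhibits it as the product of $(\C^*)^\sigma$ and a normed space. In both cases there are integers $m_a$ such that
$$f\mapsto\psi(f)\prod_{a\in\sigma}\Big(\frac{f(a)}{|f(a)|}\Big)^{m_a}$$
is trivial on the fundamental group. This map can thus be written $\exp(i\chi)$, with $\chi$ real, continuous and $\chi(1)=0$. For fixed $g$, the continuous function $f\mapsto\chi(fg)-\chi(f)-\chi(g)$ takes its values in $2\pi\Z$ and vanishes at $1$. So it vanishes identically, and Theorem \ref{thm-rigid} applies.
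\end{proof}

\begin{proof}[Proof of Theorem A]
It remains to prove that (1) implies (2). By Lemma \ref{lem-small}, we may replace $X$ by the closed span of the orbit and assume that $x$ is cyclic. By the same lemma, $\Omega=\omega(x,T)$ is large.

\smallskip
\emph{Step 1: the span of the limit set.} Fix $b$ with $|b|>\|T\|$. The subspace $(T-b)\C[T]x$ is dense. So there are a non-zero polynomial $p$ with $p(b)=0$ and a sequence $n_k\to\infty$ such that
$$T^{n_k}x\to p(T)x=:e.$$
Note that $p$ is not a monomial. Let $Y$ be the closure of $\C[T]e$ and let $S=T|_Y$. Then $Y$ has finite codimension, $e$ is cyclic for $S$, and $S^{n_k}e\to p(S)e$.

The image of $x$ in $X/Y$ is cyclic, and its orbit tends to $0$ along $(n_k)$. So the eigenvalues of $T$ on $X/Y$ have modulus less than $1$. Hence $\Omega\subset Y$, and $\Omega$ is large in $Y$.

Let $a\in\sigma:=\sigma_p(S^*)$. Applying $\delta_a$, we get $a^{n_k}\to p(a)$, so $|a|\leq1$. If $|a|<1$, all the eigenvalues of $T$ on the finite-dimensional space $X/\ker\delta_a$ have modulus less than $1$. Then $e\in\ker\delta_a$, which is false. Thus $|a|=|p(a)|=1$. Since $p$ is not a monomial, $\sigma$ is finite. We are in the setting of Proposition \ref{prop-key}, with $\Gamma=\{1\}$.

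Let $G$ be the closed subgroup of $\T^\sigma$ generated by $(a)_{a\in\sigma}$. It is the closure of $\{z^n|_\sigma:n\geq0\}$. If $f\in\cO$ and $T^{m_j}x\to f(T)x$, then applying $p(T)$ gives $\|z^{m_j}-f\|_e\to0$. Therefore
\begin{equation}\label{eq-omega}
f\neq0,\quad f(T)x\in\Omega\qquad\Longrightarrow\qquad f|_\sigma\in G\quad\text{and}\quad f\sim1.
\end{equation}

\smallskip
\emph{Step 2: condition} (H). Let $U$ and $K_0$ be given by Lemma \ref{lem-baire}, applied to $S$ and $F=\Omega$. Choose a polynomial $q_0\in\cP_\sigma$ with $q_0(S)e\in U$, and put
\begin{align*}
W&=\{f\in\cO:\ (fq_0)(S)e\in U,\ |f|<2\text{ on }\sigma\},\\
K&=\{qq_0p:\ q\in K_0,\ |qq_0p|\geq1/2\text{ on }\sigma\}.
\end{align*}
Then $W$ is an open neighborhood of $1$, and $K$ is a compact bounded subset of $\cP_\sigma$. If $f\in W\cap\cP_\sigma$, there is $q\in K_0$ with $(fqq_0p)(T)x\in\Omega$. By \eqref{eq-omega}, $qq_0p\in K$ and $fqq_0p\sim1$. So (H) holds, and the conclusion of Proposition \ref{prop-key} is available.

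We deduce that
\begin{equation}\label{eq-class}
f\in\cP_\sigma,\quad f|_\sigma\in G\qquad\Longrightarrow\qquad f\sim1.
\end{equation}
Indeed, if $f=z^m$ on $\sigma$, choose $g\in\cP_\sigma$ with $gz^m=1$ on $\sigma$. Then $gf\sim1\sim gz^m$, so $f\sim z^m\sim1$. In general, adding small interpolation polynomials shows that $f$ is a limit of such functions, and $\sim$ is closed.

\smallskip
\emph{Step 3: transitivity.} Let $\delta=(\delta_a)_{a\in\sigma}:Y\to\C^\sigma$. This map is onto. Put
$$M=\ker\delta,\qquad\Omega_0=\delta^{-1}(G).$$
If $\sigma=\emptyset$, this means $M=\Omega_0=Y$. Choosing vectors $v_a$ mapped by $\delta$ to the canonical basis, we see that $\Omega_0$ has the form required in (2). We shall prove that $\Omega=\Omega_0$.

If $T^{m_j}x\to v$, then $S^{m_j}e\to p(S)v$, so $p|_\sigma\cdot\delta(v)\in G$. As $p|_\sigma\in G$, this gives $\Omega\subset\Omega_0$.

The vectors $f(S)e$ with $f\in\cP_\sigma$ and $f|_\sigma\in G$ are dense in $\Omega_0$. Let $f,g$ be two such functions. By \eqref{eq-class}, there are $f_j\in\cP_\sigma$ and $m_j\geq0$ with $f_j\to f$ and $z^{m_j}f_j\to g$. Choose polynomials $c_j$ of bounded degree such that $c_j\to1$ and $c_jf_j=f$ on $\sigma$. The vectors $y_j=(c_jf_j)(S)e$ lie in $\Omega_0$, and
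$$y_j\to f(S)e,\qquad S^{m_j}y_j\to g(S)e.$$
So $S$ is topologically transitive on the Polish space $\Omega_0$. By Baire's theorem, some $y\in\Omega_0$ has a dense orbit in $\Omega_0$.

\smallskip
\emph{Step 4: conclusion.} The set $G$ spans $\C^\sigma$, by the Vandermonde determinant. So $\Omega_0$ spans $Y$, and $y$ is cyclic for $S$. Since $\Omega$ is large in $Y$, it contains $q(S)y$ for some polynomial $q\neq0$. From $\Omega\subset\Omega_0$ we get $q|_\sigma\in G$. Hence $q(S)$ has dense range and $q(S)^{-1}(\Omega_0)=\Omega_0$. This dense range meets each translate of $M$ in a dense subset, so $q(S)\Omega_0$ is dense in $\Omega_0$. Finally $\Omega$ is closed and $S$-invariant, so it contains $q(S)\aorb(y,S)=q(S)\Omega_0$. Thus $\Omega=\Omega_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-sphere}]
A sphere is large, so Theorem A applies. As the orbit is countable, the sphere lies in $\omega(x,T)$. Since $M\neq\{0\}$, the image of the sphere in $X/M$ contains an open ball. The image of $\omega(x,T)$ has empty interior unless $M=X$.
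\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-gamma}]
We have $\aorb(\Gamma x,T)=\overline\Gamma\,\aorb(x,T)$, so each of the two conditions is sufficient. Conversely, suppose that this set has non-empty interior. Then $\aorb(x,T)$ is large, and Theorem A applies. Since $\overline\Gamma\orb(x,T)$ is meager, the closed set $\overline\Gamma\,\omega(x,T)$ has non-empty interior. So does its image in $X/M$, which is contained in the image of
$$\Big\{\sum_jz_jv_j:\ |z_1|=\dots=|z_d|\Big\}.$$
Hence either $M=X$ and $x$ is hypercyclic, or $d=\dim X/M=1$.

In the second case let $a=a_1$ and let $\delta\in X^*$ have kernel $M$. Then $T^*\delta=a\delta$, and
$$\delta(v_1)G_a=\delta(\omega(x,T))\subset\delta(x)G_a.$$
So we may normalize $\delta(x)=1$, and then $\omega(x,T)=\delta^{-1}(G_a)$. This set contains the orbit. Finally $\overline\Gamma G_a$ is the image under $\delta$ of a set with non-empty interior.
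\end{proof}

\section{Proof of Theorem B}\label{sec-B}

Only the sufficiency of the conditions needs a proof. In (1) we have $\aorb(\Gamma x,T)=\overline\Gamma\,\aorb(x,T)$, and this set contains a non-zero vector of a given subspace exactly when $\aorb(x,T)$ does. So it is enough to treat $\Gamma=\{1\}$ and $\Gamma=\C^*$, and to show in both cases that $Z=\aorb(\Gamma x,T)$ equals $X$.

If $Z$ is large, the closed span of the orbit has finite codimension by Lemma \ref{lem-small}. It is invariant and $\sigma_p(T^*)=\emptyset$, so it equals $X$. Thus $x$ is cyclic. From now on we only use the fact that $Z$ contains a non-zero vector of $\C[T]y$ for every cyclic $y$. This will also prove the last assertion of the theorem.

Taking $y=(T-I)x$, we find a non-zero polynomial $p$ with $p(1)=0$ and $p(T)x\in Z$. It is not a monomial, so $p(T)x$ lies on none of the lines $\C T^nx$. Hence $\gamma_kT^{n_k}x\to p(T)x$ for some $\gamma_k\in\Gamma$ and $n_k\to\infty$. We are in the setting of Proposition \ref{prop-key}, with $S=T$, $e=x$ and $\sigma=\emptyset$.

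Let $U$ and $K_0$ be given by Lemma \ref{lem-baire} for $F=Z$, and let $q_0\neq0$ be a polynomial with $q_0(T)x\in U$. For every $f\neq0$ close to $1$ there is $q\in K_0$ with $(fqq_0)(T)x\in Z$. Since $\{x\}\times Z\subset\cR$, this gives $fqq_0\sim1$. So (H) holds with $K=q_0K_0$.

By Proposition \ref{prop-key}, all non-zero entire functions are equivalent, that is, $\cR=X\times X$. By Baire's theorem there is $y\in X$ such that $\orb(\Gamma y,T)$ is dense. This vector is cyclic, so $q(T)y\in Z$ for some polynomial $q\neq0$. Then $Z$ contains $q(T)\orb(\Gamma y,T)$, which is dense. Hence $Z=X$.\qed

\section{Proof of Theorem C}\label{sec-C}

Assume that the closure $Z$ of $\{T_sx:s\geq0\}$ is large. Fix a real number $\lambda$ greater than the growth bound of the semigroup, and put $V=(\lambda-A)^{-1}$. We use two standard facts from \cite{EN}.
\begin{itemize}
\item A closed subspace is invariant under the semigroup if and only if it is invariant under $V$.
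\item For $\tau>0$, $\sigma_p(T_\tau^*)\setminus\{0\}=\exp(\tau\sigma_p(A^*))$ (Theorem IV.3.7).
\end{itemize}
The operator $V$ has dense range, and so has $V-c$ for $c\neq0$, because $\sigma_p(A^*)=\emptyset$. Thus $\sigma_p(V^*)=\emptyset$.

By Lemma \ref{lem-small}, the closed span of $Z$ has finite codimension. It is $V$-invariant, so it equals $X$, and $x$ is cyclic for $V$. Let $\Omega$ be the set of limits of the sequences $(T_{s_k}x)$ with $s_k\to\infty$. The trajectory of $x$ is $\sigma$-compact, so $\Omega$ is large. In particular $\Omega$ contains a non-zero vector of $\C[V]x$, which is cyclic for $V$. Since $\Omega$ lies in the closure of the range of $T_\tau$, this range is dense. Hence $\sigma_p(T_\tau^*)=\emptyset$ for every $\tau>0$.

Let $\cA$ be the norm-closed algebra generated by $V$ and the operators $T_s$, $s\geq0$. It is commutative. The set $\cP$ contains $q(V)$ for every non-zero polynomial $q$, and $f(T_\tau)$ for every non-zero $f\in\cO$. The vector $e$ of Section \ref{sec-group} will always be cyclic for $V$, so that $\C[V]\setminus\{0\}$ is dense in $\cA$.

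Fix $\tau>0$, put $S=T_\tau$, and take $\Sigma=\{S^n:n\geq0\}$. If $v\in\Omega$, then $T_sv\in\omega(x,S)$ for some $s\in[0,\tau]$. So $\omega(x,S)$ contains a cyclic vector, and $\cR$ is symmetric by Lemma \ref{lem-sym}.

\begin{lemma}\label{lem-semi}
For every vector $e$ cyclic for $V$, condition \emph{(H)} holds. Moreover, for every continuous character $\psi$ of $Q$ there is a continuous map $\chi:\cP\to\R$, constant on the classes of $\sim$, such that $\psi\circ\pi=\exp(i\chi)$ and $\chi(fg)=\chi(f)+\chi(g)$.
\end{lemma}

\begin{proof}
Let $U$ and $K_0$ be given by Lemma \ref{lem-baire}, applied to $V$ and $F=\Omega$. The set
$$K=\{T_sq(V):\ 0\leq s\leq\tau,\ q\in K_0\}\subset\cP$$
is bounded, and it is compact for $\|\cdot\|_e$. Choose $g\in\cP$ with $ge\in U$. For every $f\in\cP$ close to $I$, there is $k\in K$ with $kfge\in\omega(x,S)$. Let $k_0$ correspond to $f=I$. Any two points of $\omega(x,S)$ form a pair in $\cR$. So $kfg\sim k_0g$, that is, $fk\sim k_0$. This is (H).

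Put $\tilde\psi=\psi\circ\pi$. The space $\C[V]\setminus\{0\}$ is simply connected and locally path connected, so on it $\tilde\psi=\exp(i\chi)$ with $\chi$ continuous and $\chi(I)=0$. Given $f\in\cP$, take a ball $B$ centered at $f$, not containing $0$, such that $|\tilde\psi-\tilde\psi(f)|<1$ on $B\cap\cP$. On the convex set $B\cap\C[V]$, the function $\chi$ differs by a constant from the principal argument of $\tilde\psi/\tilde\psi(f)$. Hence $\chi$ extends continuously to $\cP$. The set $\cP$ is connected, as it has a dense connected subset. So $\chi(fg)=\chi(f)+\chi(g)$, as in the proof of Proposition \ref{prop-key}.

If $f\sim g$, there are $f_j\to f$ in $\cP$ and $m_j\geq0$ with $S^{m_j}f_j\to g$. Then
$$\chi(g)=\chi(f)+\lim_jm_j\chi(S).$$
Taking $f=S$ and $g=I$ gives $\chi(S)=0$. Therefore $\chi$ is constant on classes.
\end{proof}

\begin{lemma}\label{lem-tau}
We have $f(S)\sim I$ for every non-zero $f\in\cO$.
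\end{lemma}

\begin{proof}
First take $e=x$. Each map $\chi$ of Lemma \ref{lem-semi} induces a homomorphism from $Q$ to $\R$. It is bounded on the neighborhood $\pi(K)\pi(K)^{-1}$ of the identity, so it vanishes on every compact subgroup. Since characters separate points, $Q$ has no non-trivial compact subgroup. As $Q$ is connected, it is isomorphic to some $\R^n$ \cite[(9.14)]{HR}.

The map $h\mapsto\pi(\exp h(S))$ is thus real-linear on $\C[z]$, with values in a finite-dimensional space. Its kernel contains a non-constant polynomial $h$. The function $p=z\exp h$ has a zero, is not a monomial, and satisfies $p(S)\sim I$.

So $(y,p(S)y)\in\cR$ for every $y\in X$. It follows that the vectors $y$ with
$$\inf_{n\geq0}\|S^ny-p(S)y\|=0$$
form a dense $G_\delta$ set. We now choose for $e$ a vector of this set which is cyclic for $V$. This does not change the relation $\sim$. For this vector, $\|f(S)e\|$ is a norm on $\cO$. The infimum is not attained, since $p$ is not a monomial. So $S^{n_k}e\to p(S)e$ for some $n_k\to\infty$.

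Apply Lemma \ref{lem-semi} with this vector $e$. By Theorem \ref{thm-rigid} with $\sigma=\emptyset$, each map $\chi$ vanishes at $f(S)$ for all $f\neq0$. Hence all the characters of $Q$ are trivial at $\pi(f(S))$.
\end{proof}

To conclude, let $\cR'$ and $\approx$ be the relations associated with the semigroup $\Sigma'=\{T_s:s\geq0\}$. The set $\cR'$ is the closure of the union of the sets $\cR$ obtained for the various $\tau>0$. So it is symmetric, and Lemma \ref{lem-cong} applies to $\approx$. By Lemma \ref{lem-tau}, non-zero scalars are equivalent to $I$, and
$$\Big(\frac{T_\tau-I}\tau-\mu\Big)V\approx V\qquad(\tau>0,\ \mu\in\C).$$
As $\tau\to0$, the left-hand side converges strongly to $(A-\mu)V=(\lambda-\mu)V-I$, which belongs to $\cP$. Hence $(\lambda-\mu)V-I\approx V$ for every $\mu$. The choice $\mu=\lambda$ gives $V\approx I$, and the other values give $V-c\approx I$ for all $c\neq0$. Thus all the non-zero elements of $\C[V]$ are equivalent, and $\cR'=X\times X$.

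By Baire's theorem, some vector $y$ has a dense trajectory. It is cyclic for $V$, so $q(V)y\in Z$ for some polynomial $q\neq0$. Then $Z$ contains the dense set $q(V)\{T_sy:s\geq0\}$, and $Z=X$. The converse implication is trivial.\qed

\end{document}
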